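\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\Barn}{\mathcal{B}}

\title{Counting Hamiltonian Cycles in Barnette Graphs,\\ and the Hamiltonicity of Planar Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barnette's Conjecture, recently proved by OpenAI, guarantees a Hamiltonian cycle in every cubic, 3-connected, planar, bipartite graph.
We show that such a graph on $n$ vertices has more than $\sqrt n$ Hamiltonian cycles, and that this remains true for Pfaffian graphs in place of planar ones.
As prisms have only $n/2+2$, the minimum number of Hamiltonian cycles grows polynomially.
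For planar graphs of bounded treewidth we obtain the optimal, linear order of growth.

We also answer the three questions with which Gorsky, Steiner, and Wiederrecht concluded their matching-theoretic study of the conjecture.
The first asks whether all planar braces are Hamiltonian.
We give a counterexample on 26 vertices and prove that deciding Hamiltonicity is NP-complete for planar braces of maximum degree four.
\end{abstract}

\section{Introduction}\label{sec:intro}

Neither planarity nor bipartiteness alone forces a cubic, 3-connected graph to be Hamiltonian.
The former was shown by Tutte \cite{tutte}, refuting a conjecture of Tait, and the latter by Horton (see \cite{bm}), refuting a conjecture of Tutte.
In 1969, Barnette \cite{barnette} conjectured that the two properties together suffice.
We write $\Barn$ for the class of \emph{Barnette graphs}, that is, of cubic, 3-connected, planar, bipartite graphs.

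The conjecture was proved in September 2026 in a manuscript released by OpenAI \cite{openai}, of which Li \cite{li} has given an exposition.
Earlier, Gorsky, Steiner, and Wiederrecht \cite{gsw} had shown it to be equivalent to a statement on Pfaffian graphs, a class containing all planar graphs.
Call a graph \emph{$P_k$-Hamiltonian} if each of its paths on $k$ vertices extends to a Hamiltonian cycle.

\begin{theorem}[OpenAI \cite{openai}, with {\cite[Theorem 4.16]{gsw}}]\label{thm:barnette}
Every cubic, 3-connected, Pfaffian, bipartite graph is $P_4$-Hamiltonian.
\end{theorem}

We consider two problems that this theorem leaves open: how many Hamiltonian cycles there must be, and whether the graph has to be cubic.

Let $h(G)$ denote the number of Hamiltonian cycles of $G$.
Theorem~\ref{thm:barnette} puts every edge into at least four of them, which gives $h(G)\ge 6$.
Bj\"orklund, Kaski, and Nederlof \cite{bkn} showed how to pass efficiently from one Hamiltonian cycle to another in these graphs, and Florek \cite{florek} gave a lower bound on $h(G)$ for Barnette graphs having a 2-factor of facial 4-cycles.
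To our knowledge, it was not known whether $h(G)$ tends to infinity with the order of $G\in\Barn$.
Bipartiteness is essential for this, since Pivotto and Royle \cite{pr} found infinitely many cubic, cyclically 4-connected, planar graphs with exactly four Hamiltonian cycles.
Our first main result is the following.

\begin{theorem}\label{thm:count}
Every cubic, 3-connected, Pfaffian, bipartite graph on $n$ vertices, and in particular every Barnette graph on $n$ vertices, has more than $\sqrt n$ Hamiltonian cycles.
\end{theorem}

When four divides $n\ge 8$, the prism on $n$ vertices lies in $\Barn$ and has exactly $n/2+2$ Hamiltonian cycles.
So the true minimum lies between $\sqrt n$ and $n/2+2$ for these $n$.
Theorem~\ref{thm:count} rests on a structural strengthening of Barnette's Conjecture, according to which any vertex can be singled out by three Hamiltonian cycles.

\begin{theorem}\label{thm:triple}
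For every $G\in\Barn$ and every $v\in V(G)$ there are three Hamiltonian cycles of $G$ such that $v$ is the only vertex of its colour class which is not incident with an edge common to all three.
\end{theorem}

We derive this from the central existence result of \cite{openai}, and turn it into a count with the linear algebra that Lov\'asz \cite{lovasz} used to bound the size of hypergraph forests.
The argument can be applied to any part of the graph separately.
This lets us match the prisms up to a constant factor when the treewidth is bounded.

\begin{theorem}\label{thm:tw}
For every $k$ there is a $c_k>0$ such that every $G\in\Barn$ of treewidth at most $k$ satisfies $h(G)\ge c_k|V(G)|$.
\end{theorem}

We turn to the second problem.
A \emph{brace} is either a $C_4$ or a connected bipartite graph on at least six vertices in which every matching of size at most two extends to a perfect matching.
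Barnette's Conjecture is equivalent to the Hamiltonicity of all cubic, planar braces, and Gorsky et al.\ \cite[Section 6]{gsw} asked whether every planar brace is Hamiltonian.
By Theorem~\ref{thm:barnette} this is true when the maximum degree is at most three.
Our second main result shows that nothing of the kind survives for degree four.

\begin{theorem}\label{thm:braces}
There is a planar brace on 26 vertices without a 2-factor.
Moreover, it is NP-complete to decide whether a planar brace of maximum degree four is Hamiltonian.
\end{theorem}

The other two questions in \cite{gsw} ask for the least order of a non-planar, non-Hamiltonian brace, and whether $P_4$-Hamiltonicity passes to tight cut contractions.

\begin{theorem}\label{thm:small}
The least order of a non-Hamiltonian brace is 14, and it is attained by a non-planar brace.
\end{theorem}

\begin{theorem}\label{thm:p4}
Some cubic, 3-connected, bipartite, $P_4$-Hamiltonian graph has a tight cut contraction which is not $P_4$-Hamiltonian.
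\end{theorem}

Section~\ref{sec:prelim} collects the tools we need from Matching Theory.
Theorems~\ref{thm:count} to \ref{thm:tw} are proved in Section~\ref{sec:count}, and Theorem~\ref{thm:braces} in Section~\ref{sec:braces}.
Section~\ref{sec:note} contains the two remaining proofs, and Section~\ref{sec:discussion} some open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and our terminology follows \cite{gsw}.
For $X\subseteq V(G)$, the \emph{cut} $\partial(X)$ consists of the edges with exactly one end in $X$.
Its \emph{shores} are $X$ and $V(G)\setminus X$, and it is \emph{non-trivial} if both have at least two vertices.
A cut is \emph{tight} if every perfect matching contains exactly one of its edges.
Shrinking one shore of a tight cut to a vertex produces a \emph{tight cut contraction}.
A cubic graph is \emph{cyclically 4-connected} if no cut with at most three edges has a cycle in each shore.
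Every brace other than $C_4$ is 3-connected (see \cite[Section 2]{gsw}).

A graph is \emph{Pfaffian} if it can be oriented so that every even cycle whose deletion leaves a graph with a perfect matching has an odd number of edges in each direction.
We use this notion only through Theorem~\ref{thm:barnette} and the following summary of known results.
These are due mainly to McCuaig \cite{mccuaig00,mccuaig04} and to Robertson, Seymour, and Thomas \cite{rst}, and can be found in \cite[Lemmas 2.1, 2.2, 4.1, 4.2, Theorem 4.7, Corollaries 4.9 and 4.15]{gsw}.
If three cubic graphs pairwise intersect in the same 4-cycle $C$, their \emph{cubic trisum} is their union with the edges of $C$ removed.

\begin{theorem}\label{thm:structure}
Let $G$ be a cubic, 3-connected, bipartite graph.
\begin{enumerate}
\item[(i)] $G$ is a brace if and only if it is cyclically 4-connected.
\item[(ii)] If $G$ is not a brace, it has a non-trivial tight cut.
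Such a cut consists of three disjoint edges whose ends in either shore have the same colour.
Both of its contractions are cubic, 3-connected, and bipartite. They are planar if $G$ is planar, and Pfaffian if $G$ is Pfaffian.
\item[(iii)] If $G$ is a Pfaffian brace, then it is planar, or the Heawood graph, or a cubic trisum of three smaller cubic, Pfaffian braces.
\end{enumerate}
\end{theorem}

We call a perfect matching $M$ of a cubic graph $G$ \emph{Hamiltonian} if $G-M$ is a Hamiltonian cycle.
A cubic graph is $P_3$-Hamiltonian precisely when each edge lies in a Hamiltonian matching.
Since a Hamiltonian cycle uses exactly two edges of any cut of size three, we have the following.

\begin{observation}\label{obs:glue}
Let $G_1$ and $G_2$ be the contractions of a non-trivial tight cut in a cubic, 3-connected, bipartite graph $G$.
The Hamiltonian matchings of $G$ are exactly the unions of a Hamiltonian matching of $G_1$ and a Hamiltonian matching of $G_2$ that contain the same edge of the cut.
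\end{observation}

To recognise braces we use a standard consequence of Hall's Theorem.
Note that its hypothesis is preserved when edges are added between the colour classes.

\begin{lemma}\label{lem:hall}
Let $G$ be a connected, bipartite graph with colour classes $A$ and $B$ of size $m\ge3$.
Suppose that $|S|+|T|\le m-2$ whenever $S\subseteq A$ and $T\subseteq B$ are non-empty and no edge joins them.
Then $G$ is a brace.
\end{lemma}
\begin{proof}
Delete the ends of $j\le2$ disjoint edges.
If the rest has no perfect matching, some set $S$ of its vertices in $A$ has fewer than $|S|$ neighbours in it.
The set $T$ of its vertices in $B$ without a neighbour in $S$ is then non-empty, and $|S|+|T|\ge m-j+1\ge m-1$.
\end{proof}

Let $uv$ and $xy$ be disjoint edges on a common face of a plane, bipartite graph, and suppose that deleting them from the facial cycle leaves an odd $u$--$x$ path and an odd $v$--$y$ path.
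The \emph{$C_4$-expansion} at these edges replaces them by the paths $uu'v'v$ and $xx'y'y$ and adds the edges $u'x'$ and $v'y'$.

\begin{lemma}[Gorsky et al.\ {\cite[Lemma 5.2]{gsw}}]\label{lem:expansion}
A $C_4$-expansion of a brace on at least six vertices is a brace.
\end{lemma}

\section{Counting Hamiltonian cycles in cubic, bipartite, Pfaffian graphs}\label{sec:count}

The dual $G^*$ of a graph $G\in\Barn$ is a triangulation of the sphere.
Its triangles are the vertices of $G$, so they are coloured black and white, and each edge of $G^*$ lies on one triangle of either colour.
If $G$ is a brace, then $G^*$ has no separating triangle by Theorem~\ref{thm:structure}(i).
The following is the heart of the proof of Barnette's Conjecture.

\begin{theorem}[OpenAI {\cite[Sections 3 and 5]{openai}}; see also the Key Lemma of \cite{li}]\label{thm:states}
Let $G$ be a cubic, planar brace and let $t_0$ be a black triangle of $G^*$, whose three vertices we call the roots.
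There are two bijections $r$ and $s$ from the black triangles other than $t_0$ to the non-root vertices of $G^*$ such that
\begin{enumerate}
\item[(i)] $r(t)$ and $s(t)$ are distinct vertices of $t$, for each black triangle $t\ne t_0$, and
\item[(ii)] the spanning subgraph $Q$ of $G^*$ which contains, from each black triangle $t\neq t_0$, the edge opposite $s(t)$ is a forest.
\end{enumerate}
\end{theorem}

In \cite{openai} the forest $Q$ is used to produce a Hamiltonian cycle avoiding a given edge at $t_0$.
Our starting point is that one forest serves all three edges at $t_0$, and that the three resulting cycles all contain the edges dual to $Q$.
Given three perfect matchings of a cubic graph, we call a vertex \emph{rainbow} if they cover it by three different edges.
In these terms, Theorem~\ref{thm:triple} asks for three Hamiltonian matchings for which $v$ is the only rainbow vertex of its colour.

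\begin{lemma}\label{lem:triplebrace}
Theorem~\ref{thm:triple} holds if $G$ is a brace.
\end{lemma}
\begin{proof}
We may assume that $v$ is black.
Apply Theorem~\ref{thm:states} with $t_0=v$, and let $a_1,a_2,a_3$ be the roots.
Direct the edge of $Q$ in each triangle $t$ away from $r(t)$.
Then the roots have out-degree zero and all other vertices have out-degree one.
A tree has one edge fewer than it has vertices, so every component of $Q$ contains exactly one root.
Hence, for $i\in\{1,2,3\}$, there is a labelling $\chi_i\colon V(G^*)\to\{0,1\}$ which gives different labels to the ends of each edge of $Q$, and in which $a_i$ is the only root with label~1.

Fix $i$, and call an edge of $G^*$ \emph{level} if its ends have the same label.
No black triangle has three equal labels, so each has exactly two edges that are not level.
A white triangle has at most two such edges.
As there are equally many triangles of both colours, each white triangle has exactly two as well.
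Thus every triangle has exactly one level edge, and the level edges are dual to a perfect matching $M_i$ of $G$.

To see that $G-M_i$ is connected, we must show that there is no cycle of level edges.
We do so by the disk count of \cite{openai}.
Suppose that $C$ is such a cycle, of length $\ell$.
The level edge of a black triangle $t\neq t_0$ is not in $Q$, so it contains $s(t)$, and we direct it away from $s(t)$.
Distinct edges have distinct tails, and no root is a tail.
If $C$ contained the level edge of $t_0$, its other $\ell-1$ edges would have at most $\ell-2$ possible tails.
So it does not, and every vertex of $C$ is the tail of an edge of $C$.
In particular, $C$ contains no root.

Let $\Delta$ be the disk bounded by $C$ that does not contain $t_0$, and hence contains no root.
Say that $\Delta$ has $\iota$ interior vertices, $\beta$ black triangles, and $\gamma$ white triangles, and that $\lambda$ edges of $C$ have their black triangle in $\Delta$.
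Counting the edges in $\Delta$ that are not level gives $2\beta=2\gamma$.
Counting all interior edges gives $3\beta-\lambda=3\gamma-(\ell-\lambda)$.
Thus $\lambda=\ell/2$.
The map $s$ sends the black triangles in $\Delta$ onto the interior vertices together with the tails of those $\lambda$ edges, so $\beta=\iota+\lambda$.
It follows that $\beta+\gamma=2\iota+\ell$.
But Euler's formula gives $\beta+\gamma=2\iota+\ell-2$, a contradiction.

So $M_1,M_2,M_3$ are Hamiltonian.
The level edge of $t_0$ under $\chi_i$ is the one opposite $a_i$, and therefore $v$ is rainbow.
Every other black vertex is incident with an edge dual to an edge of $Q$, and this edge lies in none of the three matchings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
We use induction on the order of $G$.
By Lemma~\ref{lem:triplebrace} we may assume that $G$ has a non-trivial tight cut $\partial(X)$, where $v\in X$.
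Let $G_1$ arise by shrinking $V(G)\setminus X$ to a vertex $c_1$, and $G_2$ by shrinking $X$ to a vertex $c_2$.
Both lie in $\Barn$, and in the colourings inherited from $G$ the vertices $c_1$ and $c_2$ have different colours.

Induction gives three Hamiltonian matchings $M_1,M_2,M_3$ of $G_1$ for the vertex $v$, and three of $G_2$ for the vertex $c_2$.
As $c_2$ is rainbow, we can name the latter $N_e$, for $e\in\partial(X)$, so that $e\in N_e$.
Let $e_i$ be the edge of the cut in $M_i$.
By Observation~\ref{obs:glue}, the three matchings $M_i\cup N_{e_i}$ are Hamiltonian in $G$, and within $X$ the only rainbow vertex with the colour of $v$ is $v$ itself.

If $e_1,e_2,e_3$ are not all distinct, then two of the three matchings agree outside $X$, and no vertex there is rainbow.
Otherwise $c_1$ is rainbow in $G_1$, so its colour differs from that of $v$.
Then $c_2$ has the colour of $v$, and by the choice of the $N_e$ no vertex of this colour outside $X$ is rainbow.
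\end{proof}

Different vertices of one colour receive different triples, which already forces $h(G)$ to grow.
The next lemma extracts more, following the idea of Lov\'asz \cite{lovasz}.
For $X\subseteq V(G)$, let $E_X$ be the set of edges with at least one end in $X$.

\begin{lemma}\label{lem:dimension}
Let $G\in\Barn$ and let $X\subseteq V(G)$ be non-empty.
Let $d$ be the dimension of the affine hull of the incidence vectors of the sets $M\cap E_X$, where $M$ ranges over the Hamiltonian matchings of $G$.
Then $d(d-1)\ge|X|$.
In particular, there are more than $\sqrt{|X|}+1$ such sets.
\end{lemma}
\begin{proof}
We identify a matching with the incidence vector of its intersection with $E_X$.
Let $L\subseteq\mathbb R^{E_X}$ be the $d$-dimensional space spanned by the differences of Hamiltonian matchings.
Choose a set $Y\subseteq X$ of at least $|X|/2$ vertices of one colour.
For each $u\in Y$, fix two edges $e$ and $f$ at $u$ and define an alternating bilinear form on $L$ by
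\[ \omega_u(x,y)=x_ey_f-x_fy_e . \]
In the coordinates $e$ and $f$, a perfect matching is one of the three affinely independent points $(1,0)$, $(0,1)$, $(0,0)$, according to the edge by which it covers $u$.
So for Hamiltonian matchings $M_1,M_2,M_3$ we have $\omega_u(M_1-M_3,M_2-M_3)\neq0$ if and only if $u$ is rainbow.

By Theorem~\ref{thm:triple}, for each $v\in Y$ there is therefore a pair of vectors in $L$ on which $\omega_v$ is non-zero and all $\omega_u$ with $u\in Y\setminus\{v\}$ vanish.
Hence these forms are linearly independent.
The alternating bilinear forms on $L$ make up a space of dimension $\binom d2$, so $\binom d2\ge|Y|\ge|X|/2$.
Finally, $d>\sqrt{|X|}$, and at least $d+1$ points are needed to span an affine space of dimension $d$.
\end{proof}

Taking $X=V(G)$ proves Theorem~\ref{thm:count} for planar graphs.
For the general case we need two classical parity results.
In a cubic graph, every edge lies in an even number of Hamiltonian cycles (Smith, see \cite{tutte}), and a cubic, bipartite graph has an even number of Hamiltonian cycles (Bos\'ak \cite{bosak}).
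Consequently, every edge of a cubic, bipartite graph lies in an even number of Hamiltonian matchings.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We use induction on $n$.
Suppose first that $G$ has a non-trivial tight cut, with contractions $G_1$ and $G_2$, where $|V(G_1)|\ge n/2$.
By Theorem~\ref{thm:barnette} and parity, each edge of $G_2$ lies in at least two Hamiltonian matchings.
So Observation~\ref{obs:glue} gives $h(G)\ge2h(G_1)>2\sqrt{n/2}>\sqrt n$.

Now let $G$ be a brace.
Planar graphs are covered by Lemma~\ref{lem:dimension}, and for the Heawood graph we have $h(G)\ge6>\sqrt{14}$.
So let $G$ be the cubic trisum of smaller cubic, Pfaffian braces $G_1,G_2,G_3$ at a 4-cycle $C$, where $|V(G_1)|\ge n/3$.

The \emph{type} of a Hamiltonian cycle of $G_i$ is the set of edges it shares with $C$.
It omits a non-empty matching of $C$, so there are six possible types.
They fall into two groups of three, one for each perfect matching $\{e,f\}$ of $C$:
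\[ \{e,f\},\qquad E(C)\setminus\{e\},\qquad E(C)\setminus\{f\}. \]
By Theorem~\ref{thm:barnette} every type occurs in every $G_i$.
Indeed, a type with three edges is itself a path on four vertices, and the type $\{e,f\}$ is forced by the path formed by $e$ and the two edges leaving $C$ at the ends of $e$.

Take one Hamiltonian cycle in each $G_i$, such that the three types make up one group.
Deleting $E(C)$ from the two cycles whose types have three edges leaves a path between the ends of $e$ and a path between the ends of $f$.
Substituting these paths for $e$ and $f$ in the third cycle yields a Hamiltonian cycle of $G$.
From the result we can recover the three cycles: the two paths lie in those $G_i$ in which only two edges leaving $C$ are used, and their ends determine all three types.

Given a Hamiltonian cycle of $G_1$, the other two types of its group can be assigned to $G_2$ and $G_3$ in two ways.
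Hence $h(G)\ge2h(G_1)>2\sqrt{n/3}>\sqrt n$.
\end{proof}

If a large set $X$ has a small cut, Lemma~\ref{lem:dimension} provides two ways of traversing $X$ that look the same from outside.
Many such sets give many Hamiltonian cycles.
Double counting of local modifications in this spirit was used for triangulations by Brinkmann, Souffriau, and Van Cleemput \cite{bsv}.

\begin{lemma}\label{lem:local}
Let $G\in\Barn$, let $b\ge1$, and let $X_1,\dots,X_p$ be disjoint proper subsets of $V(G)$ with $|\partial(X_i)|\le b$ and $|X_i|\ge b^{2b}$ for all $i$.
Then $h(G)\ge p$.
\end{lemma}
\begin{proof}
A Hamiltonian cycle meets $G[X_i]$ in disjoint paths, and these pair up the edges of $\partial(X_i)$ that it uses.
Call this pairing its \emph{pattern} at $X_i$.
There are at most $b^b$ patterns at $X_i$.
Say that a pattern is \emph{ambiguous} if it belongs to two Hamiltonian cycles which differ inside $G[X_i]$.
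By Lemma~\ref{lem:dimension}, each $X_i$ has an ambiguous pattern.

Partition the Hamiltonian cycles into classes according to their patterns at all of $X_1,\dots,X_p$.
Exchanging the paths inside some $X_i$ for those of another cycle with the same pattern at $X_i$ gives a Hamiltonian cycle in the same class.
These exchanges are independent of each other, so a class with $a$ ambiguous patterns has at least $2^a\ge a$ members.
Every $X_i$ contributes to the value of $a$ for at least one class, and summing over the classes proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $n=|V(G)|$, $w=3(k+1)$, $b=4w$, and $\sigma=b^{2b}$.
We show that $h(G)\ge n/(8\sigma)$, and may assume that $n\ge2\sigma$.

There is a rooted tree with leaf set $V(G)$ in which each node has at most two children, and in which the leaves below any node span a cut of size at most $w$.
To obtain it, take a tree-decomposition of width at most $k$ and attach each vertex as a leaf to a node whose bag contains it. Then duplicate nodes to reduce the degrees, and prune branches without attached vertices.
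An edge of $G$ that crosses the cut of an inner node has an end in the bag of that node, which gives the bound $w$.

Repeatedly choose a lowest node that has at least $\sigma$ unused leaves below it, and make these leaves into a new set.
This yields disjoint sets $X_1,\dots,X_q$ with $\sigma\le|X_i|<2\sigma$ and leaves fewer than $\sigma$ vertices unused, so $q\ge n/(4\sigma)$.
Every edge leaving some $X_i$ lies in the cut of one of the $q$ chosen nodes.
Hence $\sum_i|\partial(X_i)|\le2qw$, and at least $q/2$ of the sets satisfy $|\partial(X_i)|\le b$.
Now Lemma~\ref{lem:local} applies.
\end{proof}

\section{Hamiltonicity in planar braces}\label{sec:braces}

Both parts of Theorem~\ref{thm:braces} come from a single family of graphs.
Let $k\ge4$ and triangulate a convex polygon with corners $y_1,\dots,y_k$, indexed modulo $k$.
Let $U_k$ be the bipartite graph whose vertices are the corners, a vertex $x_i$ adjacent to $y_{i-1}$ and $y_i$ for each $i$, and, for each of the $k-2$ triangles, a vertex adjacent to its three corners.
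We call these three sets of vertices $Y$, $X$, and $Z$, respectively.
Take a mirror image $U_k'$ of $U_k$, with primed names, and let
\[ D_k=U_k\cup U_k'+\{x_ix_i' : 1\le i\le k\}. \]
This is a connected, planar, bipartite graph.
Its colour classes $X\cup Z\cup Y'$ and $X'\cup Z'\cup Y$ have size $3k-2$.

\begin{lemma}\label{lem:Dk}
The graph $D_k$ satisfies the hypothesis of Lemma~\ref{lem:hall} and is thus a brace.
For $k\ge5$ it has no 2-factor.
\end{lemma}
\begin{proof}
Let $S\subseteq X\cup Z\cup Y'$ and $T\subseteq X'\cup Z'\cup Y$ be non-empty sets with no edge between them.
Let $I$ and $I'$ be the parts of $S\cup T$ in $U_k$ and in $U_k'$, and put $p=|I\cap X|$ and $p'=|I'\cap X'|$.
The edges $x_ix_i'$ ensure that $p+p'\le k$.
We have to show that $|I|+|I'|\le3k-4$.

Any $j\ge1$ triangles of the triangulation have at least $j+2$ corners together, and each $x_i$ has two neighbours in $Y$.
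So if $I\not\subseteq Y$, then at least $|I\cap Z|+2$ vertices of $Y$ are missing from $I$, and $|I|\le p+k-2$.
In the same way, $I'\not\subseteq Y'$ implies $|I'|\le p'+k-2$.

If $I\not\subseteq Y$ and $I'\not\subseteq Y'$, we add these two bounds.
If $I\subseteq Y$ and $I'\subseteq Y'$, then $|I|+|I'|\le2k\le3k-4$.
By symmetry, it remains to consider the case $I\subseteq Y$ and $I'\not\subseteq Y'$.
Here $S$ is a non-empty subset of $Y'$, so $p'\le k-2$ and $|I|+|I'|\le k+(2k-4)$.

A 2-factor has $2(2k-2)$ edges with an end in the independent set $X\cup Z$.
At most $2k$ of them go to $Y$, and at most $k$ go to $X'$.
This forces $k\le4$.
\end{proof}

The graph $D_5$ has 26 vertices, which proves the first part of Theorem~\ref{thm:braces}.
For $k=4$ the last count holds with equality, and this gives us a gadget.
Write $Z=\{z_1,z_2\}$, where $z_1$ is adjacent to $y_1,y_2,y_3$ and $z_2$ to $y_1,y_3,y_4$.
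Let $P=D_4-x_1x_1'$, and call $x_1,x_1',y_4',y_4$ the \emph{terminals} of $P$.
They lie on a common face in this cyclic order, and their colours alternate.

\begin{lemma}\label{lem:gadget}
The graph $P$ has a Hamiltonian path from $x_1$ to $x_1'$.
If $P$ is an induced subgraph of a graph $G$, joined to the rest of $G$ by exactly one edge at each terminal, then no 2-factor of $G$ uses the edges leaving $P$ at $y_4$ and $y_4'$.
\end{lemma}
\begin{proof}
One such path is
\[ x_1\,y_1\,z_1\,y_2\,x_2\;\,x_2'\,y_2'\,z_1'\,y_3'\,x_3'\;\,x_3\,y_3\,z_2\,y_4\,x_4\;\,x_4'\,y_4'\,z_2'\,y_1'\,x_1' . \]
A 2-factor has twelve edges with an end in $X\cup Z$, and at most four of them miss $Y$.
The other eight are all of its edges at $Y$.
The same holds for $Y'$.
\end{proof}

The gadget therefore behaves like a forced edge for Hamiltonian cycles.
For perfect matchings it behaves like a 4-cycle, as the next lemma shows.
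It is a variant, for edge cuts, of the known results on sums of braces along 4-cycles \cite{mccuaig04,rst}.
Call a 4-cycle \emph{plain} if its vertices have degree three and the four edges leaving it are disjoint.

\begin{lemma}\label{lem:sum}
Let $G_1$ and $G_2$ be disjoint braces with plain 4-cycles $C_1$ and $C_2$.
Form $G$ from $G_1-V(C_1)$ and $G_2-V(C_2)$ by matching the four neighbours of $C_1$ to the four neighbours of $C_2$ in cyclic order.
Then $G$ is a brace.
\end{lemma}
\begin{proof}
The graph $G$ is bipartite.
It is connected, because each component of $G_i-V(C_i)$ meets at least three of the four edges leaving $C_i$.
Let $e_0,\dots,e_3$ be the new edges, indexed modulo four.
Within either $G_i$, we write $C_i=u_0u_1u_2u_3$ and identify $e_j$ with the edge leaving $C_i$ at $u_j$.

The \emph{trace} of a perfect matching of $G_i$ is its intersection with $\{e_0,\dots,e_3\}$.
It is empty, or a pair $\{e_j,e_{j+1}\}$, or the full set.
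All six traces occur in each $G_i$, as we see by extending the matchings $\{u_0u_1,u_2u_3\}$, $\{e_j,u_{j+2}u_{j+3}\}$, and $\{e_0,e_2\}$.
Perfect matchings of $G_1$ and $G_2$ with equal traces combine to a perfect matching of $G$.
So a matching of $G$ of size at most two extends if it lies within one $G_i$.

It remains to extend $\{f_1,f_2\}$, where $f_i$ is an edge of $G_i-V(C_i)$.
Let $\mathcal T_i$ be the set of traces of the perfect matchings of $G_i$ that contain $f_i$.
Extending $\{f_i,u_{j+2}u_{j+3}\}$ for each $j$ shows that $\mathcal T_i$ contains the empty trace or all four pairs.

We claim that $\mathcal T_i$ always contains at least one pair.
If not, $f_i$ lies in a perfect matching $M$ with empty trace.
It also lies in a perfect matching $M'$ with full trace, obtained by extending $f_i$ and some $e_j$ disjoint from it.
Outside $E(C_i)$, the symmetric difference of $M$ and $M'$ contains an alternating path that starts with $e_0$ and ends with another edge $e_j$.
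This path is odd, so $u_0$ and $u_j$ are adjacent.
Switch $M\setminus E(C_i)$ along the path and match the other two vertices of $C_i$ to each other.
The result is a perfect matching which contains $f_i$ and whose trace is a pair.
This proves the claim.

Thus either both $\mathcal T_1$ and $\mathcal T_2$ contain the empty trace, or one contains all pairs and the other contains some pair.
In both cases they intersect.
\end{proof}

Let $K$ be the $C_4$-expansion of $D_4+y_4y_4'$ at $x_1x_1'$ and $y_4y_4'$.
It is a brace by Lemmas~\ref{lem:Dk}, \ref{lem:hall}, and~\ref{lem:expansion}.
Its new 4-cycle is plain, and deleting that cycle leaves $P$.
By Lemma~\ref{lem:sum}, we may therefore replace any plain 4-cycle of a brace by $P$, with the terminals taking the places of its four vertices, and the result is again a brace.

\begin{proof}[Proof of Theorem~\ref{thm:braces}]
Only NP-hardness remains to be shown.
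Akiyama, Nishizeki, and Saito \cite{ans} proved that Hamiltonicity is NP-complete for cubic, 2-connected, planar, bipartite graphs.
Let $G_0$ be such a graph, embedded in the plane.

We define a 2-connected, plane, bipartite graph $R$ on 19 vertices, with indices modulo three.
Start with the cycle of length twelve formed by the paths $p_i\,a_i\,b_i\,q_i\,p_{i+1}$.
Inside it, add a vertex $o$ adjacent to $q_1,q_2,q_3$.
Outside it, add a path $b_i\,c_i\,d_i\,a_i$ for each $i$.
The only 4-cycles of $R$ are the three cycles $a_ib_ic_id_i$.
Its nine vertices of degree two appear on the outer face in three consecutive triples $(c_{i-1},p_i,d_i)$, which we call \emph{ports}.

Replace each vertex $v$ of $G_0$ by a copy $R_v$ of $R$, drawn clockwise if $v$ is black and anticlockwise if $v$ is white, with one port facing each edge at $v$.
Replace each edge of $G_0$ by three edges between the two ports facing it, joining $c$ to $c$, $p$ to $p$, and $d$ to $d$.
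The resulting graph $G_1$ is cubic and planar.
It is bipartite, since we can give opposite colourings to the copies at black and at white vertices.

We claim that every non-trivial cut of $G_1$ has at least four edges.
Suppose that one has at most three.
It splits some copy $R_v$, since otherwise it would be three times as large as a cut of $G_0$.
A split copy contributes at least two edges, so no other copy is split.
As $G_0-v$ is connected and at most one edge of the cut is left, all other copies lie in the same shore.
Hence there is a set $W\subseteq V(R_v)$ with $|W|\ge2$ and $|\partial(W)|\le3$, and we choose it minimal.

Then $|W|\ge3$, and by minimality $G_1[W]$ is connected and has minimum degree at least two.
It has exactly $|\partial(W)|$ vertices of degree two, so it is not a cycle.
By Euler's formula, the lengths $|f|$ of its faces satisfy
\[ \sum_f(6-|f|)=12-2|\partial(W)|\ge6 . \]
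So $G_1[W]$ has three distinct 4-cycles.
But then $W$ contains all $c_i$ and $d_i$, and $|\partial(W)|\ge6$.
This proves the claim.
It follows that $G_1$ is 3-connected and cyclically 4-connected, and so it is a brace.

Now replace, one at a time, each 4-cycle $a_ib_ic_id_i$ of each $R_v$ by a copy of $P$, with $x_1,x_1',y_4',y_4$ in the places of $a_i,b_i,c_i,d_i$.
The remaining 4-cycles stay plain throughout, so the final graph $G_2$ is a brace.
It is planar, has maximum degree four, and can be built in polynomial time.
We show that it is Hamiltonian if and only if $G_0$ is.

By Lemma~\ref{lem:gadget}, a Hamiltonian cycle of $G_2$ can leave the modified copy of $R_v$ only through the three edges at $p_1,p_2,p_3$.
So it visits each copy exactly once, and contracting the copies gives a Hamiltonian cycle of $G_0$.
Conversely, write $p_i\sim q_i$ for the route between $p_i$ and $q_i$ along the Hamiltonian path of the copy of $P$ between them.
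Then
\[ p_1\sim q_1,\;o,\;q_3\sim p_3,\;q_2\sim p_2 \]
is a Hamiltonian path of the modified copy of $R_v$ from $p_1$ to $p_2$.
Rotating the indices joins any two of the $p_i$ in this way.
Hence every Hamiltonian cycle of $G_0$ lifts to $G_2$.
\end{proof}

Applied to the non-Hamiltonian graph of Asano et al.\ \cite{asano}, the construction gives an explicit non-Hamiltonian planar brace of maximum degree four.

\section{A note on small braces and on tight cut contractions}\label{sec:note}

Without planarity, the obstruction in Lemma~\ref{lem:Dk} fits into fewer vertices.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take two copies of $K_{5,2}$, with colour classes $X,Y$ and $X',Y'$, where $|X|=|X'|=5$, and add a perfect matching between $X$ and $X'$.
Contracting one copy leaves $K_{5,3}$, so this graph is not planar.
It has no 2-factor, as that would need ten edges at $X$, of which at most four can go to $Y$ and at most five to $X'$.
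Let $S\subseteq X\cup Y'$ and $T\subseteq X'\cup Y$ be non-empty, with no edge between them.
If $S\subseteq X$ and $T\subseteq X'$, then $|S|+|T|\le5$.
If $T$ meets $Y$, then $S\subseteq Y'$, hence $T\subseteq Y$ and $|S|+|T|\le4$.
The case in which $S$ meets $Y'$ is symmetric.
So Lemma~\ref{lem:hall} shows that we have a brace on 14 vertices.

Now let $G\neq C_4$ be a brace with colour classes of size $m\le6$.
Its minimum degree is at least three.
Joining two vertices of different colours whose degrees sum to at least $m+1$ does not affect Hamiltonicity \cite{bc}.
Let $\overline G$ arise by doing so for as long as possible.
We may assume that $\overline G$ is not complete bipartite.
Then $m=6$, and every degree in $\overline G$ is three or six.
Counting edges shows that both classes have the same number $j$ of vertices of degree six, and $j\le3$.

If $j=3$, then three vertices of one colour have only three neighbours, which is impossible in a brace with $m=6$.
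If $j=0$, then $G$ is cubic, 3-connected, and bipartite, and all such graphs on fewer than 50 vertices are Hamiltonian \cite{bgm}.
If $j\in\{1,2\}$, the vertices of degree three induce one or two even cycles on ten vertices, or four disjoint edges, respectively.
In either case they can be covered by exactly $2j$ disjoint paths, each with ends of different colours.
Arrange the $2j$ vertices of degree six cyclically with alternating colours and insert one path into each gap.
This is a Hamiltonian cycle of $\overline G$.
\end{proof}

For Theorem~\ref{thm:p4} we first separate $P_3$-Hamiltonicity from $P_4$-Hamiltonicity.
We use the 16-vertex piece from which the Horton graph is built (see \cite{bm} and \cite[Section 6]{gsw}), and verify the property we need of it.

\begin{lemma}\label{lem:p3notp4}
There is a cubic, bipartite graph on 20 vertices that is $P_3$-Hamiltonian but not $P_4$-Hamiltonian.
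\end{lemma}
\begin{proof}
Let $L$ consist of the paths $1,2,\dots,8$ and $9,10,\dots,16$ and the \emph{chords} $\{i,i+5\}$ for odd $i$, taken modulo 16.
Form $G$ by adding the 4-cycle $1',8',9',16'$ and the four edges $\{i,i'\}$.
Then $G$ is cubic and bipartite, and it has the Hamiltonian cycles
\begin{gather*}
1,2,3,4,5,6,7,8,8',9',9,10,11,12,13,14,15,16,16',1';\\
1,2,3,4,15,16,11,12,13,14,9,10,5,6,7,8,8',9',16',1';\\
1,6,7,12,11,16,16',9',9,10,5,4,15,14,13,2,3,8,8',1'.
\end{gather*}
The first avoids all chords and $\{1',8'\}$.
The second avoids $\{9,9'\}$, $\{16,16'\}$, and $\{14,15\}$.
The third avoids $\{8',9'\}$ and $\{i,i+1\}$ for $i\in\{1,3,5,7,10,12\}$.
Adding 8 to all labels is an automorphism, so every edge is avoided by some Hamiltonian cycle, and $G$ is $P_3$-Hamiltonian.

A Hamiltonian cycle through the path $1',8',9',16'$ would contain a Hamiltonian path of $L$ from 1 to 16.
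The edges of $L$ outside this path would form a perfect matching of $L-\{8,9\}$.
There are six such matchings, three for each neighbour of 16.
In each case the path that starts at 1 and avoids the matching is too short:
\[
\begin{array}{l|l}
\text{partners of }1,3,5,7,11,13,15&\text{path from }1\\\hline
2,4,10,6,12,14,16&1,6,5,4,15,14,9,10,11,16\\
2,4,6,12,10,14,16&1,6,7,8,3,2,13,12,11,16\\
6,2,4,12,10,14,16&1,2,13,12,11,16\\
6,2,10,12,16,14,4&1,2,13,12,11,10,9,14,15,16\\
6,4,10,12,16,2,14&1,2,3,8,7,6,5,4,15,16\\
2,4,10,6,16,12,14&1,6,5,4,15,16
\end{array}
\]
Hence $G$ is not $P_4$-Hamiltonian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p4}]
Let $G$ be cubic, bipartite, and $P_3$-Hamiltonian.
Then $G$ is 3-connected, because the edges of a cut of size two would lie in every Hamiltonian cycle.
Let $G'$ arise by replacing a vertex $v$ of $G$ with a copy of $K_{3,3}$ minus one vertex.
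The three edges formerly at $v$ form a non-trivial tight cut of $G'$, with contractions $G$ and $K_{3,3}$.
Hamiltonian cycles of these two graphs that use the same edges of the cut combine, so $G'$ is again $P_3$-Hamiltonian.

Call an edge \emph{good} if every path on four vertices having it as middle edge extends to a Hamiltonian cycle.
Good edges of $G$ that are not incident with $v$ remain good in $G'$.
The edges inside the inserted copy are good, since we may first extend the path in $K_{3,3}$, which is $P_4$-Hamiltonian, and then choose a fitting cycle in $G$.
The edges of the cut are good too.
Here we first extend the two edges of the path that belong to $G$.
This selects a second edge of the cut, which together with the two edges of the path belonging to $K_{3,3}$ forms a path on four vertices there.

Start with the graph from Lemma~\ref{lem:p3notp4} and replace, one after another, the ten vertices of one colour class.
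At the end all edges are good.
So at some step we pass from a graph that is not $P_4$-Hamiltonian to one that is, and the former is a tight cut contraction of the latter.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have not closed the gap between $\sqrt n$ and $n/2+2$, and our linear bound needs bounded treewidth.
The value attained by the prisms has a matching-theoretic meaning.
The perfect matchings of a connected, cubic, bipartite graph on $n$ vertices span a linear space of dimension exactly $n/2+2$ \cite{elp}.
Lemma~\ref{lem:dimension} shows that, in a Barnette graph, the Hamiltonian ones span a subspace of dimension greater than $\sqrt n$.
A positive answer to the following question would make the prisms extremal.

\begin{question}
Do the Hamiltonian matchings of every $G\in\Barn$ span the same linear space as all perfect matchings of $G$?
\end{question}

Large prisms have two long faces, and much more may be true in their absence.

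\begin{question}
Do Barnette graphs with faces of bounded length have exponentially many Hamiltonian cycles?
\end{question}

The non-Hamiltonian braces in Section~\ref{sec:braces} owe their existence to edges that lie in no 2-factor.
A natural way to repair the question of Gorsky et al.\ is therefore to demand a cubic spanning subgraph.

\begin{question}
Is every planar brace with three disjoint perfect matchings Hamiltonian?
\end{question}

\end{document}
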